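\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm, right=3cm, bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem*{notn*}{Notation}
\numberwithin{equation}{section}

\newcommand{\git}{/\!\!/}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bt}{{\boldsymbol\theta}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\bO}{\overline{\mathbb{O}}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fc}{\mathfrak{c}}
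\newcommand{\res}{{\rm res}}
\newcommand{\Bun}{{\rm Bun}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\rk}{\operatorname{rk}}

\title[Irreducibility and normality of logahoric moduli spaces]{Irreducibility and normality of moduli spaces of logahoric Higgs torsors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a connected complex reductive group, Kydonakis, Sun and Zhao constructed a quasi-projective Poisson scheme parameterizing semistable logahoric Higgs torsors on a pointed curve. We show that on every hyperbolic pointed curve, for all real weights and each topological type, this scheme is a non-empty irreducible normal Gorenstein variety, and that it is a flat family of irreducible varieties with symplectic singularities. More generally, suppose that the genus is positive or that two of the prescribed residue orbits are regular. Then, degenerate data aside, the locus where the residues lie in the closures of these orbits is non-empty and irreducible of the expected dimension, and it is normal if the orbit closures are. On the projective line with only one regular orbit, this locus can be empty or disconnected.
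\end{abstract}

\maketitle

\section{Introduction}

The moduli space of semistable Higgs bundles of given rank and degree zero on a compact Riemann surface of genus $g\geq 2$ is an irreducible normal variety. This is a theorem of Simpson \cite[\S 11]{Si}. When the Higgs field is allowed to have poles, the symplectic form on the stable locus gives way to a Poisson structure, found by Bottacin \cite{Bot} and Markman \cite{Ma}. Symplectic spaces are then recovered by fixing the conjugacy classes of the residues.

For a general reductive group, the natural bundles on a pointed curve are the parahoric torsors studied by Boalch \cite{Boa} and by Balaji and Seshadri \cite{BS}. Kydonakis, Sun and Zhao call a parahoric torsor with a logarithmic Higgs field a \emph{logahoric Higgs torsor}. Their main result is that the semistable ones have a quasi-projective moduli scheme, which carries a Poisson structure \cite[Theorem 6.1, Proposition 7.1]{KSZ}. That result does not say whether the scheme is non-empty, how many components it has, or what its singularities and symplectic leaves are. The purpose of this article is to answer these questions, both for the whole space and for the subschemes obtained by fixing the residues.

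\subsection{Background}
The existence theorem has been extended to more general parahoric group schemes by R\'ega \cite{Re}, and Roth \cite{Ro} has described $S$-equivalence. Kydonakis and Zhao studied the Poisson structure through level structures \cite{KZ1}, and the variation of residues along sheets \cite{KZ2}. For zero weights, the geometry of the whole space is treated in \cite{dC,FZ}, and its leaves in \cite{Fin}.

The loci with fixed residues are harder to control, because they are singular Hamiltonian reductions. For ${\rm GL}_n$ one has Crawley-Boevey's normality theorem for quiver varieties \cite{CB} as a local tool, and Lee and Lee \cite{LL} construct symplectic resolutions of the normalizations of these loci by parabolic Higgs bundles. For reductive groups, Su \cite{Su} obtains symplectic singularities for normalized moduli spaces with residue conditions. To our knowledge, non-emptiness, irreducibility and normality have not been established for general groups, weights and orbits. The difficulty is greatest in genus zero and one, where there may be no stable object at all.

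\subsection{Results}
Let $X$ be a smooth projective complex curve of genus $g\ge 0$, and let $D\subset X$ be a set of $s\geq 1$ points. Let $G$ be a connected reductive group, and let $\bt=\{\theta_x\}_{x\in D}$ be real weights with parahoric group scheme $\mathcal{G}_\bt$. Fix a topological type $d$, that is, a connected component of the stack of $\mathcal{G}_\bt$-torsors, and write
\[
\MM=\MM^{Rss}_H(X,\mathcal{G}_\bt,d)
\]
for the moduli space of $R$-semistable logahoric Higgs torsors of type $d$. The space of type $\mu$ in \cite{KSZ} is a finite disjoint union of these.

Let $L_x$ be the reductive quotient of the fiber of $\mathcal{G}_\bt$ at $x$, and put $L=\prod_{x\in D}L_x$. Residues lie in the subspace $\fl_0\subseteq\fl={\rm Lie}(L)$ of tuples whose components in the center of $\fg$ add up to zero. Their invariants define the \emph{Casimir morphism} $\MM\to\fc:=\fl_0\git L$ to an affine space.

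\begin{thm}[Theorem \ref{whole}]\label{A}
Suppose that $2g-2+s>0$. For all $G$, $\bt$ and $d$ the following hold.
\begin{enumerate}
\item $\MM$ is a non-empty irreducible normal variety of dimension $(2g-2+s)\dim G+\dim Z(G)$. It has rational Gorenstein singularities and trivial canonical bundle, and its stable locus is dense.
\item The Casimir morphism is flat and surjective. Each scheme-theoretic fiber is an irreducible normal variety with symplectic singularities.
\end{enumerate}
\end{thm}

The hypothesis is necessary: if $2g-2+s\le0$ and $G$ is not a torus, then $\MM$ is empty for general weights.

We deduce Theorem \ref{A} from a result on arbitrary residues. For an $L$-orbit $\OO=\prod_x\OO_x\subset\fl_0$, let $\MM_{\bO}\subseteq\MM$ be the closed subscheme where the residue lies in $\bO$. Its expected dimension is
\[
\delta(\OO)=(2g-2)\dim G+2\dim Z(G)+\sum_{x\in D}\big(\dim G/L_x+\dim\OO_x\big).
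\]

\begin{defn}
Let $\fg_i$ be a simple factor of $\fg$. A point $x\in D$ is \emph{full} for $\fg_i$ if $\OO_x$ projects to a regular orbit of $\fl_x\cap\fg_i$. It is \emph{trivial} for $\fg_i$ if $\fg_i\subseteq\fl_x$ and this projection is zero. We denote by $f_i$ the number of full points and by $n_i$ the number of non-trivial points.
\end{defn}

\begin{thm}[Theorem \ref{main}]\label{B}
Suppose that $2g+n_i\geq3$ and $2g+f_i\geq2$ for every $i$.
\begin{enumerate}
\item $\MM_{\bO}$ is non-empty and irreducible of dimension $\delta(\OO)$, and its normalization has symplectic singularities.
\item If $\bO$ is normal, then the scheme $\MM_{\bO}$ is reduced and normal.
\item Suppose that $2g+f_i\geq3$ for all $i$, with strict inequality when $\fg_i=\mathfrak{sl}_2$. Then the stable objects with residue in $\OO$ are dense in $\MM_{\bO}$.
\end{enumerate}
\end{thm}

The first inequality only says that the curve stays hyperbolic when the trivial points are forgotten. Thus the theorem is unconditional for $g\geq2$. For $g=1$ it excludes only the data for which some simple factor describes ordinary Higgs bundles on an elliptic curve. Neither the weights nor the eigenvalues are assumed generic.

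One would like to remove the second inequality, but this is impossible. With $g=0$, three non-trivial points and one full point, $\MM_{\bO}$ can be empty, and it can be disconnected (Example \ref{sharp}). We do not decide which loci are non-empty in that range; this is a form of the Deligne--Simpson problem for $G$. The following statement, however, needs no hypothesis.

\begin{thm}[Proposition \ref{leaves} and Theorem \ref{closure}]\label{C}
The symplectic leaves of $\MM$ are the connected components of the loci on which the polystable representative has a given residue orbit and a given automorphism group, up to conjugacy in $L$. The normalization of the closure of every leaf has symplectic singularities.
\end{thm}

The first assertion is the usual description of the leaves of a reduction \cite{SL}, and the second is close to the results of \cite{LL,Su}. We include both because their proofs give a dimension estimate needed for Theorem \ref{B}.

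Our method is as follows. In positive genus, the local model of $\MM_{\bO}$ contains two copies of the adjoint representation of the automorphism group. We use them to reduce to the action of a maximal torus, as Gan and Ginzburg \cite{GG} did for almost commuting matrices. Normality then follows by the strategy of \cite{CB}, and connectedness by adapting Simpson's use of the $\Gm$-action \cite[\S11]{Si}. In genus zero we perturb the weights at two full points. We then prove a variant of the ``very good'' property of Beilinson and Drinfeld \cite{BD}; see \cite{BKV} for that property in the parahoric setting. The way we use vanishing theorems to pass from a family to its fibers comes from the theory of Poisson deformations, as in \cite{Na2}.

\subsection{Applications}
Theorem \ref{B}(3) produces stable objects with any prescribed weights and residue orbits, for every reductive group, in the stated range. Taking $D$ to be one trivial point recovers Simpson's theorem for all reductive groups and all degrees.

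There is also a consequence in invariant theory. Let $\OO\neq0$ be a nilpotent orbit in a simple Lie algebra $\fg$. The cone $\{(a,b)\in\fg^2:[a,b]\in\bO\}\git G$ is the local model of $\MM_{\bO}$ at the trivial object on a once-pointed elliptic curve. It is therefore reduced and normal whenever $\bO$ is normal. The minimal orbits in types $A$ and $C$ give the almost commuting schemes studied in \cite{GG,Lo3}.

\begin{notn*}
We work over $\CC$, and identify reductive Lie algebras with their duals by invariant forms. Superscripts denote fixed points. A \emph{cone} is an affine scheme of finite type with a $\Gm$-action contracting it to a point.

A normal variety has \emph{symplectic singularities} if its smooth locus carries a symplectic form that extends regularly to a resolution \cite{Be}. For a Poisson variety we always mean the form inverse to the bracket. Given the form on the smooth locus, the extension property is equivalent to the singularities being rational, and they are then Gorenstein \cite[Theorem 6]{Na1}. Rational singularities pass to good quotients by reductive groups \cite{Bou}. We use these two facts freely.
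\end{notn*}

\section{Logahoric Higgs Torsors and Their Residues}

This section recalls the objects, reduces the main theorems to simple groups, and states the existence theorem in the form that we need.

\subsection{Parahoric Torsors and Stability}\label{stab}
Fix a maximal torus $T\subseteq G$, with cocharacter lattice $Y(T)$ and Weyl group $W$, and weights $\theta_x\in Y(T)\otimes\mathbb{R}$. The group scheme $\mathcal{G}_\bt$ equals $G$ away from $D$. Its sections on the formal disc at $x$ are generated by $T(\CC[[z]])$ and the root groups $U_\alpha(z^{\lceil-\alpha(\theta_x)\rceil}\CC[[z]])$. We identify $L_x$ with the connected subgroup of $G$ containing $T$ whose roots satisfy $\alpha(\theta_x)\in\mathbb{Z}$. The stack $\Bun=\Bun(X,\mathcal{G}_\bt)$ is smooth, and it is connected if $G$ is semisimple and simply connected \cite{He}.

For $S\subseteq D$, put $L_S=\prod_{x\in S}L_x$. For a torsor $E$, let $E(\fg)_S\subseteq E(\fg)$ be the sheaf of sections of the adjoint bundle whose image in $\fl_x$ vanishes for all $x\in S$. The invariant form gives
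\begin{equation}\label{dual}
E(\fg)_S^\vee\otimes K_X\cong E(\fg)_{D\setminus S}\otimes K_X(D),
\end{equation}
as one checks on root spaces. In particular,
\begin{equation}\label{dimbun}
\dim\Bun=-\chi(E(\fg))=(g-1)\dim\fg+\tfrac12\sum_{x\in D}\dim\fg/\fl_x .
\end{equation}

A \emph{logahoric Higgs torsor} is a pair $(E,\varphi)$ with $\varphi\in H^0(X,E(\fg)\otimes K_X(D))$. Its \emph{residue} at $x$ is the image of $\varphi$ in $\fl_x$, defined up to $L_x$-conjugacy.

Consider a reduction of the generic fiber of $E$ to a proper parabolic subgroup $P$, and a non-trivial anti-dominant character $\kappa$ of $P$ that is trivial on the center. Their parahoric degree has the form
\begin{equation}\label{degree}
n+\sum_{x\in D}\langle w_x\theta_x,\kappa\rangle,\qquad n\in\mathbb{Z},
\end{equation}
where $w_x\in W$ records the relative position of the reduction at $x$. The pair is \emph{$R$-semistable} (resp.\ \emph{$R$-stable}) if this number is non-negative (resp.\ positive) for all reductions compatible with $\varphi$ \cite[\S4]{KSZ}. All relative positions are allowed, as is needed for the comparison with equivariant bundles. From now on we drop the prefix $R$.

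It suffices to test one character for each type of maximal parabolic subgroup. The corresponding functions \eqref{degree}, together with the affine roots, define a locally finite rational hyperplane arrangement in the space of weights. We may therefore assume that $\bt$ is rational.

Suppose that the semisimple parts of the residues are conjugate to $\lambda_x\in\ft$. A compatible reduction to a maximal parabolic subgroup gives a logarithmic one-form $d\kappa(\varphi)$ on $X$. The residue theorem then yields
\begin{equation}\label{resonance}
\sum_{x\in D}\langle w_x\lambda_x,\varpi\rangle=0
\end{equation}
for some fundamental weight $\varpi$ and some $w_x\in W$. We call the residues \emph{non-resonant} if no such equation holds. An object with non-resonant residues has no compatible reduction, so it is stable.

\subsection{Reduction to Simple Groups}\label{reduction}
Let $\widetilde G\to G$ be the isogeny from the product of $Z(G)^\circ$ and simply connected simple groups, and let $C$ be its kernel. The induced map of parahoric group schemes is an \'etale isogeny with kernel $C$. The obstruction to lifting a torsor lies in $H^2(X,C)\cong Y(T)/Y(\widetilde T)$ and is constant on the component $d$.

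A Hecke transformation replaces one weight $\theta_x$ by $\theta_x+\nu$, with $\nu\in Y(T)$, without affecting Higgs fields, residues or stability \cite[\S2.3]{KSZ}. It changes the obstruction by $\pm\nu$. So we may assume that the obstruction vanishes. Then $d$ is the quotient of one component $\tilde d$ for $\widetilde G$ by the group stack of $C$-torsors, and
\[
\MM=\MM^{Rss}_H(X,\widetilde{\mathcal{G}}_\bt,\tilde d)/H^1(X,C).
\]
The finite group $H^1(X,C)$ preserves residues, stability and the Poisson structure of \S\ref{poisson}.

The space for $\widetilde G$ is a product over the factors of $\widetilde G$. A factor $\Gm$ contributes ${\rm Jac}(X)\times H^0(X,K_X(D))$, for which Theorems \ref{A} and \ref{B} are clear. The assertions of these theorems pass to products and to quotients by such finite groups. It therefore suffices to prove them, and the next proposition, for $G$ simple and simply connected.

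\subsection{Equivariant Bundles and the Moduli Space}
For such $G$, choose a Galois cover $p:Y\to X$ with group $\Gamma$ whose ramification indices over $D$ are divisible by the denominators of the weights. We allow further branch points, with weight zero, so that $Y$ exists in every genus. Parahoric torsors $E$ correspond to equivariant $G$-bundles $F$ of fixed local type, compatibly with Higgs fields, reductions and stability \cite{BS,KSZ}. We have $E(\fg)=(p_*F(\fg))^\Gamma$, and $\fl_x$ is the fixed algebra of the inertia group in a fiber of $F(\fg)$ above $x$. For any equivariant vector bundle $\mathcal{W}$, the injection $p^*(p_*\mathcal{W})^\Gamma\to\mathcal{W}$ gives
\begin{equation}\label{push}
|\Gamma|\deg\,(p_*\mathcal{W})^\Gamma\le\deg\mathcal{W}.
\end{equation}

The next statement is known; compare \cite{KSZ,Re,Su}. We recall why it holds in all genera.

\begin{prop}\label{exist}
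The stack of semistable logahoric Higgs torsors of type $d$ has a quasi-projective good moduli space $\MM$. The Hitchin morphism $\MM\to\bigoplus_jH^0(X,K_X(D)^{d_j})$, where the $d_j$ are the degrees of $G$, is projective.
\end{prop}

\begin{proof}
Let $\mathcal{H}$ be the stack of semistable $G$-Higgs bundles on $Y$ twisted by $p^*K_X(D)$. The assertions hold for $\mathcal{H}$ \cite[\S2.8]{Sc}. By uniqueness of the Harder--Narasimhan reduction, equivariant semistability is the same as semistability. Our stack is therefore open and closed in the stack of equivariant objects of $\mathcal{H}$.

Write $[\mathcal{H}/\Gamma]=[Q/{\rm GL}_n]$, with $Q$ affine over its good quotient. The stack of equivariant objects is finite over $\coprod_\tau[Q^\tau/Z(\tau)]$. Here $\tau$ runs over the finitely many classes of homomorphisms $\Gamma\to{\rm GL}_n$, and $Z(\tau)$ is the centralizer. Each morphism $Q^\tau\git Z(\tau)\to Q\git{\rm GL}_n$ is finite \cite{Lu}, and the result follows.
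\end{proof}

The closed points of the semistable stack are the \emph{polystable} objects. Their automorphism groups are reductive. Scaling the Higgs field gives a $\Gm$-action on $\MM$, for which the Hitchin base is a cone.

\section{Poisson Structure and Symplectic Leaves}\label{poisson}

In this section $G$ is any connected reductive group. We obtain the Poisson structure by reduction from framed objects, as in \cite{Ma,KZ1}, and prove Theorem \ref{C}.

\subsection{Framed Torsors}
A \emph{framing} of $E$ at $x$ is a trivialization of the induced $L_x$-torsor. Torsors framed along $D$ form an $L$-torsor over $\Bun$, with tangent complex $R\Gamma(E(\fg)_D)[1]$. By \eqref{dual}, its cotangent stack is the stack of framed logahoric Higgs torsors, and the moment map of $L$ is the residue. Let $\tM$ be the open part that is semistable of type $d$.

\begin{lem}\label{framed}
$\tM$ is a smooth symplectic scheme with good quotient $\MM=\tM\git L$. For $S\subsetneq D$, the residue morphism $\tM\to\fl_S$ is smooth.
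\end{lem}

\begin{proof}
Fix $x\in D$. The characteristic polynomial of an automorphism of $E$ in a representation of $G$ is constant along $X$, and it can be computed in $L_x$. So the kernel of $\Aut(E,\varphi)\to L_x$ is unipotent. For a polystable object this kernel is normal in a reductive group, hence trivial. By semicontinuity of its dimension, it is trivial for every semistable object.

Thus $\tM$ has trivial stabilizers, and $L_S$ acts freely for $S\neq D$. Since $\tM$ is affine over the semistable stack, it is a scheme affine over $\MM$. It is locally the Hamiltonian reduction of a cotangent bundle by a free action, so it is smooth and symplectic. Finally, the moment map of a free action is smooth.
\end{proof}

It follows that $\MM$ is normal with rational singularities. The bracket of invariant functions defines a Poisson structure on all of $\MM$. For an affine $L$-scheme $\Omega$ over $\fl$, we put
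\[
\tM_\Omega=\tM\times_\fl\Omega,\qquad\MM_\Omega=\tM_\Omega\git L .
\]
For $\Omega=\bO$, this defines the scheme structure on $\MM_{\bO}$.

\subsection{Leaves}
Let $m\in\tM$ have closed orbit, stabilizer $H=\Aut(E,\varphi)$ and residue $\rho$. Its \emph{symplectic normal space} is the symplectic $H$-module $V=(\fl m)^\perp/(\fl m\cap(\fl m)^\perp)$. We regard $\fg$ as an $H$-module through $H\to L_x\subseteq G$; its class does not depend on $x$. In the representation ring of $H^\circ$ we have
\begin{equation}\label{char}
[V]=2[\fh]+(2g-2)[\fg]+\sum_{x\in D}[\fg/\fl_x^{\rho_x}].
\end{equation}
Indeed, $[V]=[T_m\tM]+[\fl/\fl^\rho]-2[\fl/\fh]$. The tangent complex of $\tM$ is $E(\fg)_D\to E(\fg)\otimes K_X(D)$. Riemann--Roch on each weight space of a maximal torus of $H$ gives $[T_m\tM]=(2g-2+s)[\fg]+[\fl]$, and \eqref{char} follows.

\begin{prop}\label{leaves}
The symplectic leaves of $\MM$ are the connected components of the loci on which the orbit of $\rho$ and the conjugacy class of $H$ in $L$ are fixed. The leaf through the image of $m$ has dimension $\dim V^H$. Each Casimir fiber contains finitely many leaves.
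\end{prop}

\begin{proof}
Let $\tM^{[H]}$ be the set of points with closed orbit and stabilizer $H$. By Luna's slice theorem, it is open in the symplectic manifold $\tM^H$, and it is a principal $N_L(H)/H$-bundle over a locally closed stratum of $\MM$.

Give $\tM\times\OO$ the difference of the two symplectic forms. The zero level of its moment map is $\res^{-1}(\OO)$. The locus in the statement is thus the Hamiltonian reduction of $\tM^{[H]}\times\OO^H$ by the free action of $N_L(H)/H$. It is smooth and symplectic, with tangent space $V^H$.

Hamiltonian vector fields of invariant functions are tangent to $\tM^{[H]}$ and preserve the residue. Hence the locus is a Poisson submanifold of $\MM$, and its components are leaves. There are finitely many Luna strata, and finitely many orbits in a fiber of $\fl\to\fl\git L$.
\end{proof}

\subsection{Closures of Leaves}
Fix a Casimir fiber, corresponding to a semisimple element $\lambda$ of $\fl$. Choose a Borel subgroup $B_L\subseteq L$ whose Lie algebra contains $\lambda$, and let $\mathfrak{n}$ be its nilradical. The twisted cotangent bundle $\tilde\fl_\lambda=L\times^{B_L}(\lambda+\mathfrak{n})$ is symplectic, and it maps properly onto the fiber of $\fl\to\fl\git L$ through $\lambda$. Let $\beta$ be the difference of the two symplectic forms on $\tM\times\tilde\fl_\lambda$. The zero level of the moment map is $\tM_\lambda:=\tM\times_\fl\tilde\fl_\lambda$.

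For a morphism from a smooth variety $Z$ to $\tM_\lambda$, we note two facts.
\begin{enumerate}
\item[(a)] The pullback of $\beta$ does not change if the morphism is moved by a map $Z\to L$. This holds because $\beta$ is invariant and is horizontal on the zero level.
\item[(b)] If the residues along $Z$ lie in a single orbit $\OO'$, then the pullback of $\beta$ equals the pullback of the form of $\tM\times\OO'$. Indeed, after moving the morphism locally, we may assume that its second component lies in the fiber $\lambda+\mathfrak{n}$. This fiber is isotropic in $\tilde\fl_\lambda$, and $\OO'\cap(\lambda+\mathfrak{n})$ is isotropic in $\OO'$ \cite[Theorem 3.3.7]{CG}.
\end{enumerate}

\begin{lem}\label{forms}
If the image of $Z$ in $\MM$ lies in a leaf $\Lambda$, then $\beta$ and the symplectic form $\omega_\Lambda$ have the same pullback to $Z$.
\end{lem}

\begin{proof}
We may shrink $Z$ and replace it by a generically finite cover. Suppose first that the points of $Z$ have closed orbits in $\tM$. By (a) we may assume that they lie in $\tM^{[H]}$. The claim then follows from (b) and the construction of $\omega_\Lambda$.

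In general, apply the Hilbert--Mumford criterion over the algebraic closure of $\CC(Z)$. After moving the morphism, we obtain a cocharacter $\tau$ of $L$ such that $\lim_{t\to0}\tau(t)z$ exists in $\tM$ and has closed orbit for $z\in Z$. As $\tM_\lambda\to\tM$ is proper, we get a morphism $Z\times\mathbb{A}^1\to\tM_\lambda$ after shrinking $Z$. By (a), the pullback of $\beta$ comes from $Z$ over $Z\times\Gm$, hence everywhere. Now restrict to $t=0$ and use the first case.
\end{proof}

\begin{thm}\label{closure}
The normalization of the closure of a leaf $\Lambda$ has symplectic singularities.
\end{thm}

\begin{proof}
The closure $\overline\Lambda$ is a Poisson subvariety of a Casimir fiber, hence a finite union of leaves. So $\overline\Lambda\setminus\Lambda$ has codimension at least two, and $\omega_\Lambda$ extends to a symplectic form on the smooth locus of the normalization.

Let $R$ be the local ring of a prime divisor on a resolution. Since $\tM\to\MM$ is a good quotient, the map ${\rm Spec}\,R\to\MM$ lifts to $\tM$ over a discrete valuation ring $R'$ dominating $R$ in a finite extension of $\CC(\Lambda)$ \cite[Theorem A.8]{AHH}. After a further finite extension it lifts to $\tM_\lambda$. By Lemma \ref{forms}, the pullback of $\omega_\Lambda$ is regular on ${\rm Spec}\,R'$. In characteristic zero, this implies that $\omega_\Lambda$ is regular on ${\rm Spec}\,R$.
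\end{proof}

\begin{cor}\label{half}
If a subvariety $Z\subseteq\res^{-1}(\OO')$ maps into a leaf $\Lambda$, then
\[
2\dim Z\le\dim\tM+\dim\OO'+\dim\Lambda .
\]
\end{cor}

\begin{proof}
A generically finite cover of $Z$ lifts to $\tM_\lambda$. By (b) and Lemma \ref{forms}, the symplectic form of $\tM\times\OO'$ has rank at most $\dim\Lambda$ on $Z$. Its kernel on $Z$ has dimension at most the codimension of $Z$ in $\tM\times\OO'$.
\end{proof}

\section{Families of Symplectic Varieties}

This section does not involve the curve. It supplies the deformation arguments and the local models used later.

\subsection{Two Lemmas on Families}
A \emph{symplectic family} is a flat morphism $Z\to B$ to an affine space, with an $\mathcal{O}_B$-linear Poisson bracket for which all fibers have symplectic singularities. Fibers may be empty or disconnected.

\begin{lem}\label{GR}
Let $Z'\to B$ be a symplectic family, and let $\pi:Z'\to Z$ be a projective birational $B$-morphism of irreducible varieties, with $Z$ normal. Then $Z\to B$ is a symplectic family, and each $\pi_b:Z'_b\to Z_b$ is birational with connected fibers.
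\end{lem}

\begin{proof}
The variety $Z'$ has rational singularities \cite{El}, and the relative symplectic volume form trivializes its canonical sheaf. Grauert--Riemenschneider vanishing therefore gives $R\pi_*\mathcal{O}_{Z'}=\mathcal{O}_Z$. By the flatness of $Z'$ and the projection formula,
\[
R\pi_*\mathcal{O}_{Z'_b}=\mathcal{O}_Z\otimes^{\mathbf{L}}_{\mathcal{O}_B}\CC_b .
\]
The left side lies in non-negative degrees and the right side in non-positive degrees. So $Z$ is flat over $B$, and $R\pi_*\mathcal{O}_{Z'_b}=\mathcal{O}_{Z_b}$. The two fibers have the same pure dimension. Hence $\pi_b$ is birational, and $Z_b$ is normal with rational singularities. Since $\pi_b$ is an isomorphism outside a subset of codimension two in $Z_b$, the symplectic form descends.
\end{proof}

\begin{lem}\label{cone}
Let $Z$ be a $\Gm$-scheme with an equivariant projective morphism to a cone. Let $Z\to B$ be a flat equivariant morphism with normal fibers, where $B$ is a vector space with the scaling action. If $Z_0$ is non-empty and connected, then every fiber is non-empty and irreducible.
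\end{lem}

\begin{proof}
By restricting to a line, we may assume that $B={\rm Spec}\,\CC[t]$. The ring $R=H^0(Z,\mathcal{O})$ is non-negatively graded, and $t$ is not a zero divisor. The ring $R/tR$ embeds in $H^0(Z_0,\mathcal{O})$, so it is a domain. It is the associated graded ring of a filtration on $R/(t-1)R=H^0(Z_1,\mathcal{O})$, which is therefore a domain too. Thus the normal scheme $Z_1$ is non-empty and connected.
\end{proof}

\subsection{Degeneration of an Orbit}
For an adjoint orbit $\OO\subset\fl$, let $\Sigma=\Sigma(\OO)$ be the normalization of the closure of $\{(t\rho,t):\rho\in\OO,\ t\ne0\}$ in $\fl\times\mathbb{A}^1$. It is a cone, and its fiber $\Sigma_1$ is the normalization of $\bO$.

\begin{lem}\label{Sigma}
$\Sigma\to\mathbb{A}^1$ is a symplectic family. The fiber $\Sigma_0$ is irreducible and finite over the closure of a nilpotent orbit.
\end{lem}

\begin{proof}
Let $\rho=\rho_s+\rho_n$ be the Jordan decomposition of a point of $\OO$. Let $M$ be the centralizer of $\rho_s$, and let $Q$ be a parabolic subgroup with Levi factor $M$ and nilradical $\mathfrak{u}$. The normalization $\Omega_n$ of $\overline{M\rho_n}$ has symplectic singularities \cite{Pa}. Put
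\[
Z'=L\times^Q\{(t,\sigma,q)\in\mathbb{A}^1\times\Omega_n\times\mathfrak{q}: q\equiv t\rho_s+\sigma \bmod\mathfrak{u}\}.
\]
This is the family of Hamiltonian reductions of $T^*L\times\Omega_n$ by $Q$ at the levels $t\rho_s$. Locally it is the product of $\Omega_n$ and a smooth family, so it is a symplectic family with irreducible fibers. It is projective over $\fl\times\mathbb{A}^1$, and it agrees with $\Sigma$ over $t\neq0$. Now apply Lemma \ref{GR}.
\end{proof}

\subsection{Reduction by a Torus}
Let $U$ be an irreducible cone with symplectic singularities. It has finitely many leaves \cite{Ka}. We consider Hamiltonian actions on $U$ that commute with the contraction, with moment map $\Phi$ homogeneous of positive degree. We call the action of a torus $A$ \emph{balanced} if the weights of $A$ on $\CC[U]$ generate the real character space as a convex cone. This property passes to subtori.

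\begin{lem}\label{torus}
For a balanced action, $\Phi^{-1}(0)$ is reduced of pure codimension $\dim A$. The quotient $\Phi^{-1}(0)\git A$ is an irreducible normal variety of dimension $\dim U-2\dim A$.
\end{lem}

\begin{proof}
At a point with finite stabilizer, there are non-vanishing semi-invariants $f_j$ whose weights form a basis of $\fa^*$. The vector fields $f_j^{-1}\{f_j,\cdot\}$ lift a basis of the constant vector fields on $\fa^*$. Their flows show that, analytically near the point, $U$ is the product of a fiber of $\Phi$ and an open subset of $\fa^*$.

For a general character of $A$, all points of the semistable locus $U^{ss}$ have finite stabilizers. The product decomposition then shows that $U^{ss}/A\to\fa^*$ is a symplectic family. Since the action is balanced, general orbits in $U$ are closed with finite stabilizers. So the projective morphism $U^{ss}/A\to U\git A$ is birational. By Lemma \ref{GR}, the fiber $\Phi^{-1}(0)\git A$ is normal of the stated dimension. It is irreducible because it is a cone.

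Now let $A'\subseteq A$ be a subtorus of dimension $a'>0$, with moment map $\Phi'$. The set $U^{A'}\cap\Phi'^{-1}(0)$ embeds in $\Phi'^{-1}(0)\git A'$, so its dimension is at most $\dim U-2a'$. Its intersection with a leaf is open and closed in the fixed locus of that leaf, hence is a symplectic manifold. On the part where the connected stabilizer is $A'$, the map $\Phi$ has rank $\dim A-a'$. So the points of $\Phi^{-1}(0)$ with connected stabilizer $A'$ form a set of dimension at most $\dim U-\dim A-a'$.

Consequently the points with finite stabilizer are dense in $\Phi^{-1}(0)$. This scheme is thus a generically reduced complete intersection in the Cohen--Macaulay variety $U$, and so it is reduced.
\end{proof}

\subsection{Almost Commuting Pairs}

\begin{prop}\label{commuting}
Let a connected reductive group $H$ act on $U$ as above, and suppose that the action of a maximal torus $T_H$ is balanced. Then the scheme
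\[
N=\{(a,b,u)\in\fh\times\fh\times U:[a,b]+\Phi(u)=0\}
\]
is reduced and Cohen--Macaulay of pure dimension $\dim H+\dim U$. The quotient $N\git H$ is irreducible of dimension $\dim U$.
\end{prop}

\begin{proof}
Let $N^{rs}$ be the open set where $a$ is regular semisimple. We first show that it is dense. For this we may replace $U$ by one of its leaves $U_1$. The ideal of $\fh$ acting trivially on $U_1$ has a constant central moment map. It therefore either makes the set of solutions empty or splits off its commuting variety as a factor. Regular semisimple pairs are dense in a commuting variety \cite{Ri}. So we may assume that $\fh$ acts faithfully on $U_1$.

For every torus $A\subseteq H$, the set $\Phi^{-1}(\fa^\perp)\subseteq U_1$ then has pure codimension $\dim A$. Indeed, the locus where the stabilizer in $A$ has dimension $a'$ has codimension at least $2a'$, and the moment map of $A$ has rank $\dim A-a'$ on it.

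Stratify $\fh$ by its finitely many decomposition classes. Given $a\in\fh$, let $M$ be the centralizer of its semisimple part, and let $A=Z(M)^\circ$. The class of $a$ has dimension $\dim A+\dim\fh-\dim\fh^a$. The equation for $b$ is solvable exactly when $\Phi(u)\perp\fh^a$, and the solutions then form an affine space under $\fh^a$. So the solutions over this class have dimension at most
\begin{equation}\label{class}
\dim A+\dim\fh+\dim\Phi^{-1}\big((\fh^a)^\perp\big).
\end{equation}

Suppose that $M$ is not a torus. Then $\fh^a$ contains $\fa$ and a non-zero element of $[\fm,\fm]$. We claim that no component $C$ of $\Phi^{-1}(\fa^\perp)$ lies in $\Phi^{-1}((\fh^a)^\perp)$. Otherwise, since $C$ is $M$-stable, $\Phi(C)$ would annihilate a non-zero ideal of $[\fm,\fm]$. It would then annihilate the Lie algebra of a torus of dimension $\dim A+1$, contrary to the previous paragraph.

Hence \eqref{class} is less than $\dim\fh+\dim U_1$. Every component of the set of solutions has at least that dimension, and density follows.

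Let $\Phi_T$ be the moment map of $T_H$ on $U$. For $a\in\ft_H^{reg}$, the equation determines the root components of $b$. Thus
\[
N^{rs}=H\times^{N_H(T_H)}\big(\ft_H^{reg}\times\ft_H\times\Phi_T^{-1}(0)\big).
\]
By Lemma \ref{torus}, this is reduced of pure dimension $\dim H+\dim U$, and its quotient is irreducible of dimension $\dim U$. That quotient is open and dense in $N\git H$. Finally, $N$ is a complete intersection in $\fh\times\fh\times U$, so it is Cohen--Macaulay, and hence reduced.
\end{proof}

\section{Curves of Positive Genus}\label{positive}

In this section $G$ is simple and simply connected, and $g\geq1$. If $g=1$, we assume that some point of $D$ is non-trivial. We put $\Sigma=\Sigma(\OO)$ and $\delta=\delta(\OO)$, so that
\begin{equation}\label{count}
\dim\tM+\dim\OO=\delta+2\dim L .
\end{equation}
Here and in \S\ref{zero} we use the following remark. The non-zero weight spaces of a non-trivial torus of $G$ generate $\fg$ as a Lie algebra, because the subalgebra that they generate is an ideal.

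\subsection{Normality}
We need Losev's symplectic slice theorem \cite{Lo1}; see also \cite[\S2]{Lo2}. Let $m\in\tM$ have closed orbit, with $H$, $\rho$ and $V$ as in \S\ref{poisson}. Choose an $\mathfrak{sl}_2$-triple $(\rho_n,h,f)$ centralized by $\rho_s$ and $H$, and let $\mathcal{S}=\rho+\fl^{\rho_s,f}$ be the Slodowy slice. The theorem identifies a saturated analytic neighborhood of $m$ with a saturated neighborhood of $[1,\rho,0]$ in
\begin{equation}\label{slice}
L\times^H\{(u,v)\in\mathcal{S}\times V:(u-\rho)|_\fh=\Phi_V(v)\}.
\end{equation}
Here $\Phi_V$ is the quadratic moment map of $V$. The identification is equivariant, and the residue corresponds to $[l,u,v]\mapsto{\rm Ad}(l)u$.

\begin{prop}\label{normal}
Let $\Omega$ be $\Sigma_0$ or $\Sigma_1$. Then $\tM_\Omega$ is reduced and Cohen--Macaulay of pure dimension $\delta+\dim L$, and $\MM_\Omega$ is normal of pure dimension $\delta$.
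\end{prop}

\begin{proof}
Take a point $(m,\sigma)\in\tM_\Omega$ with closed orbit. Let $U_0$ be the connected component of $\mathcal{S}\times_\fl\Omega$ containing $\sigma$. It is transversal to the orbits of $\Omega$, and the Kazhdan action contracts it to $\sigma$. So it is a cone with symplectic singularities, of dimension $\dim\OO-\dim L\rho$. The group $H^\circ$ acts on it with moment map $(u-\rho)|_\fh$, up to sign.

Since $g\geq1$, formula \eqref{char} gives an isomorphism of $H^\circ$-modules
\[
V\cong T^*\fh\oplus V',\qquad V'=\fg^{\oplus(2g-2)}\oplus\bigoplus_{x\in D}\fg/\fl_x^{\rho_x}.
\]
The module $V'$ is symplectic, because $V$ and $T^*\fh$ are. A symplectic module is determined by its underlying module \cite[Theorem 2.1]{Kn}, so we may take the isomorphism to be symplectic. Put $U=V'\times U_0$. Then $\dim U=\delta$.

A maximal torus of $H^\circ$ has a balanced action on $U$. If $V'\neq0$, this holds because $V'$ is self-dual and, by the remark above, no non-trivial subtorus acts trivially on it. If $V'=0$, then $g=1$, all $L_x$ equal $G$, and $\rho=0$. In that case $U=\Omega$ is not a point, by our hypothesis, so $\CC[U]$ contains a copy of $\fg$.

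Let $N$ be the scheme attached to $(H^\circ,U)$ in Proposition \ref{commuting}. By \eqref{slice}, $\tM_\Omega$ is locally the product of $N$ and a smooth space of dimension $\dim L/H$. The germ of $\MM_\Omega$ is a finite quotient of the germ of $N\git H^\circ$ at its vertex. Every point of $\tM_\Omega$ specializes to a closed orbit. So Proposition \ref{commuting} gives all the assertions except normality.

Suppose that the leaf of $\MM$ below our point has dimension at least $\delta-2$. We claim that $N\git H^\circ$ is normal. If $H^\circ$ is a torus, this is Lemma \ref{torus}. Otherwise, $N$ contains the product of $V^{H^\circ}$ and the commuting variety of $\fh'=[\fh,\fh]$. The quotient of this product is a closed subvariety of $N\git H^\circ$, of dimension at least $\delta-2+2\rk\fh'$. But $N\git H^\circ$ is reduced and irreducible of dimension $\delta$. So the two coincide, and $\fh'=\mathfrak{sl}_2$. Then $N\git H^\circ\cong V^{H^\circ}\times\CC^2/\{\pm1\}$, which proves the claim.

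Let $C\subseteq\MM_\Omega$ be the closed set lying over the leaves of dimension at most $\delta-4$. We have shown that its complement is normal. By Corollary \ref{half} and \eqref{count}, the preimage of $C$ in $\tM_\Omega$ has dimension at most $\delta+\dim L-2$. As $\tM_\Omega$ is Cohen--Macaulay, regular functions extend uniquely across this preimage. Taking invariants, we find that the structure sheaf of $\MM_\Omega$ is the direct image of that of $\MM_\Omega\setminus C$. Hence $\MM_\Omega$ is normal.
\end{proof}

\subsection{Connectedness}

\begin{lem}\label{torsors}
The semistable torsors form a non-empty connected open substack of $\Bun$.
\end{lem}

\begin{proof}
An unstable torsor comes from an equivariant parabolic reduction $F_P$ with $\deg F_P(\fg/\mathfrak{p})<0$. By \eqref{push} and $g\geq1$, the bundle $(p_*F_P(\fg/\mathfrak{p}))^\Gamma$ has negative Euler characteristic. So the smooth stack of equivariant $P$-bundles has dimension less than $\dim\Bun$ at $F_P$. Countably many such stacks cannot cover the irreducible stack $\Bun$.
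\end{proof}

\begin{prop}\label{connected}
$\MM_{\Sigma_0}$ is non-empty and connected.
\end{prop}

\begin{proof}
A point of $\MM_{\Sigma_0}$ is represented by a polystable pair $(E,\varphi)$ with a lift $\sigma$ of its residue. If $\varphi=0$, then $\sigma$ is the vertex of $\Sigma_0$. By Lemma \ref{torsors}, the points with $\varphi=0$ form a non-empty connected set. We show that every connected component meets it.

The space is normal and projective over a cone. So it has a $\Gm$-linearized ample line bundle, and all limits for $t\to0$ exist. The weights of this bundle at the two ends of a non-constant complete orbit differ, and always in the same direction. Only finitely many weights occur at fixed points. Each connected component therefore contains a fixed point $\xi$ that is not the limit for $t\to\infty$ of any other point. Suppose that $\xi=(E,\varphi,\sigma)$ has $\varphi\neq0$.

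Let $A$ be a maximal torus of $H=\Aut(E,\varphi,\sigma)$. It defines a reduction of $(E,\varphi)$ to the Levi subgroup $M=Z_G(A)$. This reduction is stable, since otherwise the polystable object would degenerate to a semistable object with a larger torus of automorphisms. As $\xi$ is fixed, there is a cocharacter $\tau$ of $\Aut(E)$, commuting with $A$, such that $\tau(t)(\varphi,\sigma)=t^k\cdot(\varphi,\sigma)$ for some $k>0$.

Let $\mathcal{W}\subseteq F(\fg)^A$ be the summand of highest $\tau$-weight $j$. Then $j\geq k$. So $\mathcal{W}$ is a bundle of commuting nilpotent elements, all of which commute with $\varphi$. Its determinant comes from a line in an exterior power of $\fm$ that is stable under the parabolic subgroup of $M$ defined by $\tau$. The corresponding character is dominant, non-trivial, and trivial on $Z(M)$. The reduction to this parabolic subgroup is compatible with $\varphi$. Stability therefore gives $\deg\mathcal{W}<0$. By \eqref{push} and Riemann--Roch, there is a class
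\[
0\neq c\in H^1\big(X,(p_*\mathcal{W})^\Gamma\big).
\]

Represent $c$ by a section on a punctured formal disc at a point outside $D$, and reglue $E$ by $\exp(uc)$ for $u\in\mathbb{A}^1$. This preserves $\varphi$ and does not touch $D$. We obtain a family $\xi_u=(E_u,\varphi,\sigma)$ with $\xi_0=\xi$. Conjugation by $\tau(t)$ gives $t^k\cdot\xi_u\cong\xi_{t^{-j}u}$. So all $\xi_u$ are semistable, by openness, and they tend to $\xi$ as $t\to\infty$.

The tangent vector of the family at $u=0$ is non-zero, since its image in $H^1(X,E(\fg))$ is $c$. It is fixed by the maximal torus $A$, so some homogeneous $H$-invariant polynomial of positive degree does not vanish on it. By Luna's slice theorem, the family is not constant in $\MM_{\Sigma_0}$. This contradicts the choice of $\xi$.
\end{proof}

\begin{thm}\label{genuspos}
$\MM_{\Sigma_1}$ is a non-empty irreducible normal variety of dimension $\delta$.
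\end{thm}

\begin{proof}
The scheme $\tM_\Sigma$ is cut out of $\tM\times\Sigma$ by $\dim L$ equations. By Proposition \ref{normal} and \eqref{count}, they form a regular sequence on every fiber over $\mathbb{A}^1$. So $\tM_\Sigma$ is flat over $\mathbb{A}^1$, and hence so is $\MM_\Sigma$. Apply Lemma \ref{cone}, using Propositions \ref{normal} and \ref{connected}.
\end{proof}

\section{The Projective Line}\label{zero}

Now let $X=\mathbb{P}^1$, with $G$ simple and simply connected. Until \S\ref{one}, we assume that $D=S\sqcup S'$, where $S$ consists of two full points and $S'$ contains a non-trivial point. We put $\Sigma=\Sigma(\OO_{S'})$, formed for the group $L_{S'}$, and $B=\ft^2\times\mathbb{A}^1$.

Let $\bt'$ be a small general perturbation of $\bt$ at the points of $S$. Its reductive quotients at these points equal $T$. By \S\ref{stab}, every $\bt'$-semistable object is stable and induces a $\bt$-semistable object. Write $\Bun'$ for the stack of $\mathcal{G}_{\bt'}$-torsors. For $E\in\Bun'$, abbreviate $\cV=E(\fg)$.

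\subsection{Nilpotent Infinitesimal Automorphisms}

\begin{lem}\label{good}
For $n\geq1$, the locus in $\Bun'$ where $h^0(\cV_S)=n$ has codimension at least $n$. The inequality is strict if $L_x\neq G$ for some $x\in S'$.
\end{lem}

\begin{proof}
We bound the dimension of the stack of pairs $(E,\xi)$ with $0\neq\xi\in H^0(\cV_S)$. The homogeneous invariant polynomials of $\xi$ are constant and vanish at $S$, so $\xi$ is nilpotent. Its generic orbit has a Jacobson--Morozov grading $\fg=\bigoplus_i\fg(i)$, and $\xi$ determines an equivariant reduction to the associated parabolic subgroup. This reduction filters $\cV$, $\cV_S$ and each $\fl_x$.

Deformations of the reduction together with $\xi$ are governed by the complex
\[
{\rm ad}\,\xi:\cV^{\geq0}\longrightarrow\cV_S^{\geq2}.
\]
This map is generically surjective, so the second hypercohomology vanishes. The stack of pairs is thus covered by countably many stacks of dimension $\chi(\cV_S^{\geq2})-\chi(\cV^{\geq0})$.

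Put $c_i=\sum_{x\in S'}(\dim\fg(i)-\dim{\rm gr}^i\fl_x)\geq0$. By \eqref{dual}, the Serre dual of ${\rm gr}^{-i}\cV$ is ${\rm gr}^i\cV_D\otimes K_X(D)$. Since $\deg K_X(D)=|S'|$, it follows that
\[
\chi({\rm gr}^i\cV_S)=-\chi({\rm gr}^{-i}\cV)-c_i .
\]
The dimension above is therefore $-\chi(\cV)+\chi({\rm gr}^{-1}\cV)-\sum_{i\geq2}c_i$.

The map ${\rm ad}\,\xi:{\rm gr}^{-1}\cV\to{\rm gr}^1\cV_S$ is generically bijective, so $\chi({\rm gr}^{-1}\cV)\le\chi({\rm gr}^1\cV_S)$. That is, $\chi({\rm gr}^{-1}\cV)\le-c_1/2$. Hence the stack of pairs has dimension at most
\[
\dim\Bun'-\tfrac12c_1-\sum_{i\geq2}c_i .
\]
This proves the first assertion. We have $c_{-i}=c_i$. So if $c_i=0$ for all $i\geq1$, then each $\fl_x$ with $x\in S'$ contains all non-zero weight spaces of a cocharacter splitting the filtration, and therefore equals $\fg$.
\end{proof}

\subsection{Two Full Points}
Let $\mathcal{N}'$ be the stack of all logahoric $\mathcal{G}_{\bt'}$-Higgs torsors together with a lift to $\Sigma$ of the residue along $S'$. The residues along $S$ and the coordinate $t$ on $\Sigma$ define a morphism $\mathcal{N}'\to B$.

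\begin{lem}\label{irr}
The stack $\mathcal{N}'$ is irreducible, and it dominates $B$.
\end{lem}

\begin{proof}
Let $\mathcal{P}\to\Bun'$ be the bundle with fiber $\Sigma$ associated with the framings along $S'$. It is irreducible. By \eqref{dual}, a point $(E,\sigma)\in\mathcal{P}$ comes from a Higgs field exactly when
\begin{equation}\label{orth}
\sum_{x\in S'}(\sigma_x,\xi(x))=0\qquad\text{for all }\xi\in H^0(\cV_S).
\end{equation}
The Higgs fields then form an affine space of dimension $h^0(\cV_S)-\chi(\cV_S)$. Locally on $\mathcal{P}$, represent $R\Gamma(\cV_{S'}\otimes K_X(D))$ by a map of vector bundles $K^0\to K^1$. Then $\mathcal{N}'$ is cut out of $K^0$ by $\rk K^1$ equations. So each of its components has dimension at least $\dim\mathcal{P}-\chi(\cV_S)$.

We claim that the part of $\mathcal{N}'$ where $h^0(\cV_S)>0$ has smaller dimension. If some $L_x$ with $x\in S'$ differs from $G$, this is Lemma \ref{good}. Otherwise, choose $x\in S'$ with $\OO_x\neq0$. A vector bundle on $\mathbb{P}^1$ with a non-zero section has a section that does not vanish at $x$. The affine span of $\OO_x$ is $\fg$. So \eqref{orth} defines a proper closed subset of $\Sigma$, and the claim again follows from Lemma \ref{good}.

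The rest of $\mathcal{N}'$ is an affine bundle over a non-empty open substack of $\mathcal{P}$. Hence $\mathcal{N}'$ is irreducible.

Now let $E$ be general. Then $H^0(\cV)$ injects into $\ft^2$, so $A=\Aut(E)^\circ$ is a torus. A tuple of residues along $D$ comes from a Higgs field on $E$ exactly when it is orthogonal to $\fa$.

Suppose that some $L_x$ with $x\in S'$ differs from $G$. If $A\ne1$, then $E$ reduces to the Levi subgroup $Z_G(A)$. By \eqref{dimbun}, the dimension of the stack of such reductions falls short of $\dim\Bun'$ by
\[
\tfrac12\sum_{x\in S'}\big(\dim\fg/\fl_x-\dim(\fg/\fl_x)^A\big)>0 .
\]
So $A=1$ for general $E$, and all residues occur.

Otherwise, $A$ acts with finite kernel on a non-zero orbit $\OO_x$, so the moment map $\OO_x\to\fa^*$ is dominant. The map $\ft^2\to\fa^*$ is surjective. Hence a general pair of residues along $S$ occurs, for any $t\neq0$.
\end{proof}

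\begin{thm}\label{genuszero}
Let $\Omega$ be the normalization of $\bO$. Then $\MM_\Omega$ is a non-empty irreducible normal variety of dimension $\delta(\OO)$.
\end{thm}

\begin{proof}
The equations \eqref{resonance} define finitely many hyperplanes in $B$. Each of them involves both copies of $\ft$. By Lemma \ref{irr}, the stack $\mathcal{N}'$ has points with non-resonant residues, and these are stable. So the good moduli space $Z'$ of its semistable locus is non-empty and irreducible.

All $\bt'$-semistable objects have finite automorphism groups. The residue morphism on the framed space for $\bt'$ is therefore smooth. By Lemma \ref{Sigma}, $Z'\to B$ is a symplectic family, of relative dimension $\delta(\OO)$. The morphism from $Z'$ to the cone ${\rm Spec}\,H^0(Z',\mathcal{O})$ is projective and surjective, with connected fibers. The fiber $Z'_0$ is the preimage of a closed subcone, so it is non-empty and connected. By Lemma \ref{cone}, every fiber of $Z'\to B$ is non-empty and irreducible.

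We return to the weights $\bt$. Put
\[
\Xi=(\fl_S\times_{\fl_S\git L_S}\ft^2)\times\Sigma,\qquad Z=\MM_\Xi .
\]
The variety $\Xi$ is normal. Let $\mathcal{N}$ be the stack of all logahoric $\mathcal{G}_\bt$-Higgs torsors with a lift of the residue to $\Xi$. The morphism $\mathcal{N}'\to\mathcal{N}$ is a base change of the Grothendieck--Springer map onto $\fl_S\times_{\fl_S\git L_S}\ft^2$. It is surjective, and it is an isomorphism away from the root hyperplanes of $L_S$ in $B$. Hence $Z$ is irreducible.

The induced morphism $\pi:Z'\to Z$ is projective by Proposition \ref{exist}. It is an isomorphism away from the root hyperplanes and the resonance hyperplanes, so it is birational and surjective. In particular, the fibers of $Z\to B$ have dimension at most $\delta(\OO)=\dim Z-\dim B$.

Next we show that $Z$ is normal. The space $\MM_{\fl_S\times\Sigma}$ has rational singularities, because $\tM\to\fl_{S'}$ is smooth (Lemma \ref{framed}). The scheme $Z$ is finite and flat over it, hence Cohen--Macaulay. Away from the root hyperplanes this cover is \'etale, so $Z$ is normal there. Away from the resonance hyperplanes all objects are stable, so $\tM_\Xi\to\Xi$ is smooth, and again $Z$ is normal.

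A root hyperplane involves only one copy of $\ft$, so it is not a resonance hyperplane. Thus $Z$ is normal outside the preimage of a subset of codimension two in $B$. By the bound on the fibers, that preimage has codimension at least two. Serre's criterion shows that $Z$ is normal.

By Lemma \ref{GR}, every fiber of $Z\to B$ is non-empty, irreducible and normal of dimension $\delta(\OO)$. The closure of the regular orbit $\OO_S$ is a scheme-theoretic fiber of $\fl_S\to\fl_S\git L_S$, and it is normal \cite{Ko}. So $\MM_\Omega$ is one of the fibers of $Z\to B$.
\end{proof}

\subsection{One Full Point}\label{one}
The number of full points in Theorem \ref{genuszero} cannot be lowered.

\begin{exmp}\label{sharp}
Take three points on $\mathbb{P}^1$, zero weights, and semisimple orbits with non-resonant eigenvalues, of which $\OO_3$ is regular. All objects with these residues are stable.

For $G={\rm SL}_3$ and $\dim\OO_1=\dim\OO_2=4$, formula \eqref{char} gives $\dim V=-2$. So $\MM_{\bO}$ is empty.

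For $G={\rm Sp}_4$, let $\OO_i$ have eigenvalues $\pm a_i,0,0$ for $i=1,2$, and let $\OO_3$ have eigenvalues $\pm\lambda_1,\pm\lambda_2$. Then $\dim V=-20+6+6+8=0$, so $\MM_{\bO}$ is finite. We exhibit two of its points.

Let $Q$ be the orthogonal sum of two hyperbolic planes, with projections $p_1,p_2$. Since $\mathfrak{so}(Q)\cong\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, there are elements $b_\pm\in\mathfrak{so}(Q)$ that have diagonal part $(a_1,a_2)$ and are ${\rm SO}(Q)$-conjugate to the diagonal elements $(\lambda_1,\pm\lambda_2)$. An invertible $b\in\mathfrak{so}(Q)$ defines a symplectic form on $Q$. So we can write $b=u^*u$, where $u$ is an isomorphism from $Q$ to the standard symplectic space and $u^*$ is its adjoint.

For $b=b_\pm$, put $\rho_i=up_iu^*$ for $i=1,2$, and $\rho_3=-uu^*$. Then $\rho_i\in\OO_i$ and $\sum\rho_i=0$. These are the residues of a Higgs field on the trivial bundle. The map $u$ sends the standard basis of the $i$-th plane to eigenvectors of $\rho_i$ for $a_i$ and $-a_i$. So the conjugacy class of $(\rho_1,\rho_2)$ determines $b$ up to conjugation by the diagonal torus. Since $b_+$ and $b_-$ have opposite Pfaffians, the two objects are not isomorphic. Thus $\MM_{\bO}$ is disconnected.
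\end{exmp}

\section{Geometry of the Moduli Space of Logahoric Higgs Torsors}

We now assemble the results, for an arbitrary connected reductive group.

\begin{thm}\label{main}
Suppose that $2g+n_i\geq3$ and $2g+f_i\geq2$ for every simple factor $\fg_i$. Then $\MM_{\bO}$ is non-empty and irreducible of dimension $\delta(\OO)$, and its normalization has symplectic singularities. It is normal if $\bO$ is normal. If moreover $2g+f_i\geq3$ for all $i$, strictly when $\fg_i=\mathfrak{sl}_2$, then the stable objects with residue in $\OO$ are dense.
\end{thm}

\begin{proof}
By \S\ref{reduction}, we may assume that $G$ is simple and simply connected, with $f$ full points. Let $\Omega$ be the normalization of $\bO$. By Theorems \ref{genuspos} and \ref{genuszero}, $\MM_\Omega$ is non-empty, irreducible and normal of dimension $\delta(\OO)$. The morphism $\MM_\Omega\to\MM_{\bO}$ is finite and surjective, and it is an isomorphism if $\bO$ is normal. The irreducible space $\MM_{\bO}$ is a finite union of leaves, hence the closure of one leaf. So Theorem \ref{closure} applies.

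For the last assertion, consider a polystable point of $\MM_{\bO}$ that is not stable. Its automorphism group has a maximal torus $A\neq1$. Put $\fm=\fg^A$. The centralizer of $\rho_x$ in the reductive algebra $\fl_x^A$ has dimension at least $\rk G$. At a full point we therefore have
\[
\dim(\fg/\fl_x^{\rho_x})^A\le\dim\fm-\rk G=\dim G/L_x+\dim\OO_x-\dim\fg/\fm .
\]
At the other points, the left side is at most $\dim G/L_x+\dim\OO_x$. By \eqref{char}, the leaf through our point has dimension at most
\[
\dim V^A\le\delta(\OO)-(2g-2+f)\dim\fg/\fm+2\dim A .
\]

We have $\dim\fg/\fm\geq2\dim A$, and the inequality is strict unless $\fg=\mathfrak{sl}_2$. Indeed, the nilradical of a parabolic subalgebra with Levi factor $\fm$ contains at least $\dim A$ simple root spaces, and it also contains the highest root space. So this leaf has dimension less than $\delta(\OO)$. By \eqref{char}, the same is true of a stable leaf whose residue lies in $\bO\setminus\OO$.
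\end{proof}

\begin{thm}\label{whole}
Suppose that $2g-2+s>0$. Then $\MM$ is a non-empty irreducible normal variety of dimension $(2g-2+s)\dim G+\dim Z(G)$, with rational Gorenstein singularities, trivial canonical bundle and dense stable locus. The Casimir morphism is flat and surjective, and its fibers are irreducible normal varieties with symplectic singularities.
\end{thm}

\begin{proof}
The scheme-theoretic fibers of $\fl_0\to\fc$ are the closures of the regular orbits, and they are normal \cite{Ko}. So each Casimir fiber is a scheme $\MM_{\bO}$ for which every point of $D$ is full. Theorem \ref{main} shows that it is non-empty, irreducible and normal, with symplectic singularities. Its dimension is
\[
(2g-2)\dim G+2\dim Z(G)+s(\dim G-\rk G).
\]

The space $\MM$ is normal with rational singularities, by Lemma \ref{framed}. Each connected component contains a $\Gm$-fixed point, which lies in the Casimir fiber over $0$. That fiber is connected, so $\MM$ is irreducible. Its dimension is as stated, since $\dim\fc=s\rk G-\dim Z(G)$.

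The Casimir morphism has Cohen--Macaulay source, smooth target and equidimensional fibers, so it is flat. Its fibers are Gorenstein, and hence so is $\MM$. It is smooth outside a subset of codimension two. There the relative symplectic volume form and a volume form on $\fc$ together trivialize the canonical bundle. Finally, the non-resonant points form a dense open subset of $\fc$, and all objects above it are stable.
\end{proof}

If instead $2g-2+s\le0$, then $g=0$ and $s\le2$. For simple $G$ and general weights, all semistable objects are stable and all $L_x$ equal $T$. Formula \eqref{char} gives $\dim V=(s-2)\dim G-s\rk G<0$, so $\MM$ is empty. By \S\ref{reduction}, the same holds for every $G$ that is not a torus. The hypothesis of Theorem \ref{whole} is therefore optimal.

\begin{thebibliography}{99}

\bibitem{AHH} J. Alper, D. Halpern-Leistner and J. Heinloth, \emph{Existence of moduli spaces for algebraic stacks}, Invent. Math. 234 (2023).

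\bibitem{BS} V. Balaji and C. S. Seshadri, \emph{Moduli of parahoric $\mathcal{G}$-torsors on a compact Riemann surface}, J. Algebraic Geom. 24 (2015).

\bibitem{BKV} D. Baraglia, M. Kamgarpour and R. Varma, \emph{Complete integrability of the parahoric Hitchin system}, Int. Math. Res. Not. (2019).

\bibitem{Be} A. Beauville, \emph{Symplectic singularities}, Invent. Math. 139 (2000).

\bibitem{BD} A. Beilinson and V. Drinfeld, \emph{Quantization of Hitchin's integrable system and Hecke eigensheaves}, preprint.

\bibitem{Boa} P. Boalch, \emph{Riemann--Hilbert for tame complex parahoric connections}, Transform. Groups 16 (2011).

\bibitem{Bot} F. Bottacin, \emph{Symplectic geometry on moduli spaces of stable pairs}, Ann. Sci. \'Ec. Norm. Sup\'er. 28 (1995).

\bibitem{Bou} J.-F. Boutot, \emph{Singularit\'es rationnelles et quotients par les groupes r\'eductifs}, Invent. Math. 88 (1987).

\bibitem{dC} M. A. de Cataldo, R. Fringuelli, A. Fernandez Herrero and M. Mauri, \emph{Hitchin fibrations are Ng\^o fibrations}, preprint (2025).

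\bibitem{CG} N. Chriss and V. Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.

\bibitem{CB} W. Crawley-Boevey, \emph{Normality of Marsden--Weinstein reductions for representations of quivers}, Math. Ann. 325 (2003).

\bibitem{El} R. Elkik, \emph{Singularit\'es rationnelles et d\'eformations}, Invent. Math. 47 (1978).

\bibitem{FZ} A. Fernandez Herrero and S. Zhang, \emph{Meromorphic Hodge moduli spaces for reductive groups in arbitrary characteristic}, arXiv:2307.16755.

\bibitem{Fin} \emph{Finiteness of logarithmic Hitchin systems of fixed dimension}, arXiv:2612.31252.

\bibitem{GG} W. L. Gan and V. Ginzburg, \emph{Almost-commuting variety, $\mathcal{D}$-modules, and Cherednik algebras}, Int. Math. Res. Pap. (2006).

\bibitem{He} J. Heinloth, \emph{Uniformization of $\mathcal{G}$-bundles}, Math. Ann. 347 (2010).

\bibitem{Ka} D. Kaledin, \emph{Symplectic singularities from the Poisson point of view}, J. Reine Angew. Math. 600 (2006).

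\bibitem{Kn} F. Knop, \emph{Classification of multiplicity free symplectic representations}, J. Algebra 301 (2006).

\bibitem{Ko} B. Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. 85 (1963).

\bibitem{KSZ} G. Kydonakis, H. Sun and L. Zhao, \emph{Logahoric Higgs torsors for a complex reductive group}, arXiv:2107.01977.

\bibitem{KZ1} G. Kydonakis and L. Zhao, \emph{Level structures on parahoric torsors and complete integrability}, arXiv:2506.12302.

\bibitem{KZ2} G. Kydonakis and L. Zhao, \emph{Mass deformations and sheets in logahoric Higgs moduli}, arXiv:2610.27934.

\bibitem{LL} J. C. Lee and S. Lee, \emph{Symplectic leaves of meromorphic Hitchin systems}, arXiv:2606.31123.

\bibitem{Lo1} I. Losev, \emph{Symplectic slices for actions of reductive groups}, Sb. Math. 197 (2006).

\bibitem{Lo2} I. Losev, \emph{On fibers of algebraic invariant moment maps}, Transform. Groups 14 (2009).

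\bibitem{Lo3} I. Losev, \emph{Almost commuting varieties for symplectic Lie algebras}, preprint (2021).

\bibitem{Lu} D. Luna, \emph{Adh\'erences d'orbite et invariants}, Invent. Math. 29 (1975).

\bibitem{Ma} E. Markman, \emph{Spectral curves and integrable systems}, Compositio Math. 93 (1994).

\bibitem{Na1} Y. Namikawa, \emph{Extension of 2-forms and symplectic varieties}, J. Reine Angew. Math. 539 (2001).

\bibitem{Na2} Y. Namikawa, \emph{Poisson deformations of affine symplectic varieties}, Duke Math. J. 156 (2011).

\bibitem{Pa} D. Panyushev, \emph{Rationality of singularities and the Gorenstein property for nilpotent orbits}, Funct. Anal. Appl. 25 (1991).

\bibitem{Re} K. R\'ega, \emph{Moduli space of parahoric Higgs bundles}, Ph.D. thesis, University of Edinburgh, 2026.

\bibitem{Ri} R. W. Richardson, \emph{Commuting varieties of semisimple Lie algebras and algebraic groups}, Compositio Math. 38 (1979).

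\bibitem{Ro} E. Roth, \emph{Jordan--H\"older theory for complementary polyhedra and moduli of parahoric Higgs torsors}, arXiv:2609.17231.

\bibitem{Sc} A. Schmitt, \emph{Geometric invariant theory and decorated principal bundles}, European Mathematical Society, 2008.

\bibitem{Si} C. Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety II}, Publ. Math. IH\'ES 80 (1994).

\bibitem{SL} R. Sjamaar and E. Lerman, \emph{Stratified symplectic spaces and reduction}, Ann. of Math. 134 (1991).

\bibitem{Su} T. Su, \emph{Log Calabi--Yau compactifications of relative character varieties}, arXiv:2611.39056.

\end{thebibliography}

\end{document}
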